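# Sharp porosity theorems for infinite conformal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis and Urbański proved that the limit set of a conformal graph directed Markov system is porous on a set of full dimension and mean porous almost everywhere. They also characterized the porous limit sets of complex continued fractions. We strengthen all three results. We bound the dimension of the α‑porous points with a power rate in α, and we show that mean porosity can fail only on a set whose dimension is at most the finiteness parameter. Complex continued fractions attain both bounds. We then characterize porosity, and compute the Assouad dimension, for all systems satisfying the open set and cone conditions. Finally, we answer in the negative a question of Banaji and Fraser on their Assouad dimension formula.

## 1. Introduction

### 1.1 Setting

We work with a finitely irreducible conformal graph directed Markov system (GDMS) in $\mathbb R^d$, as in [CU]. It has finitely many disjoint compact sets $X_v=\overline{\operatorname{int}X_v}$, with union $X$, and countably many conformal contractions $\phi_e$, $e\in E$, between them. The open set condition and bounded distortion are assumed. All words are admissible, $\sigma$ is the shift, $\pi$ is the coding map, and $J$ is the limit set.

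For a finite word $\omega$, let $\operatorname{dom}\omega$ be the set $X_v$ on which $\phi_\omega$ is defined, and put
$$X_\omega=\phi_\omega(\operatorname{dom}\omega),\qquad J_\omega=\pi([\omega]),\qquad \ell_\omega=\sup_{\operatorname{dom}\omega}\|D\phi_\omega\|.$$
The empty word gives the identity of $X$. Let
$$h=\dim_HJ,\qquad \theta=\inf\Big\{t\ge0:\sum_e\ell_e^t<\infty\Big\}\le h.$$
Choose a *mark* $p_e\in J_e$ for each letter, and put $P=\{p_e:e\in E\}$.

A *hole* is an open ball disjoint from $J$. Let $\operatorname{por}(x,r)$ be the supremum of the $\alpha\ge 0$ such that $B(x,r)$ contains a hole of radius $\alpha r$. Define
$$\mathrm{Por}_\alpha=\{x\in J:\liminf_{r\to0}\operatorname{por}(x,r)\ge\alpha\},$$
$$D_\alpha(x)=\liminf_{T\to\infty}\frac1T\operatorname{Leb}\{u\in[0,T]:\operatorname{por}(x,2^{-u})\ge\alpha\},\qquad \operatorname{mp}(x)=\sup_{\alpha>0}D_\alpha(x).$$
We have $\operatorname{por}(x,r')\ge\frac12\operatorname{por}(x,r)$ for $r\le r'\le2r$. Hence $\operatorname{mp}(x)>p$ exactly when $J$ is $(\alpha,p)$‑mean porous at $x$, in the sense of [CU], for some $\alpha>0$.

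Let $N_r(Y)$ be the least number of $r$‑balls covering $Y$. A family of sets is *$s$‑homogeneous* if there is one constant $C$ such that
$$N_r(Y\cap B(x,R))\le C(R/r)^s$$
for all $Y$ in the family, all $x$, and all $0<r\le R$. The Assouad dimension $\dim_A$ of a set, or of a family, is the infimum of such $s$. A subset of $\mathbb R^d$ is (uniformly) porous if and only if its Assouad dimension is less than $d$ [L, Theorem 5.2].

Some statements use one of two boundary conditions, required for some $\kappa>0$ and all $v$, $x\in X_v$ and $0<r\le1$:

- **(C)** $B(x,r)\cap\operatorname{int}X_v$ contains a ball of radius $\kappa r$.
- **(V)** $B(x,r)\cap\operatorname{int}X_v$ has volume at least $\kappa r^d$.

The usual cone condition of [MU1] implies (C), and (C) implies (V). Condition (V) is the cone condition of [BF].

For $I\subset\mathbb N+i\mathbb Z$ with at least two elements, the *complex continued fraction system* consists of the maps $\phi_e(z)=1/(e+z)$, $e\in I$, on $X=\overline B(\frac12,\frac12)$. Its limit set $J_I$ is nowhere dense, $\ell_e\asymp|e|^{-2}$, and $\theta\le1$. As usual, the general theory applies through the uniformly contracting second iterate [MU1, CU].

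### 1.2 Previous results

Theorem numbers for [CU] refer to the arXiv version. Under a hypothesis which implies that $J$ is nowhere dense, Chousionis and Urbański prove:

1. $\dim_H\mathrm{Por}_\alpha\to h$ as $\alpha\to0$ [CU, Theorem 1.1].
2. $\operatorname{mp}>0$ almost everywhere, for every ergodic measure with finite Lyapunov exponent [CU, Theorem 1.2].

They apply the second result to cofinite alphabets and to Gaussian primes in a sector [CU, Theorem 1.5]. They also characterize the alphabets $I$ for which $J_I$ is porous [CU, Theorem 4.4]. This builds on Urbański's criterion [U], which is stated in terms of the holes of $J$ itself.

To my knowledge, the strongest later result is due to Banaji and Fraser [BF, Theorem 3.1 and Corollary 3.2]. They consider iterated function systems satisfying (V) for which the images under the $\phi_e$ of an *open neighbourhood* of $X$ are pairwise disjoint. For these they prove
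$$\dim_AJ=\max\{h,\dim_AP\}.\tag{1.1}$$
So, when $h<d$, the set $J$ is porous if and only if $P$ is. Their separation hypothesis fails for every continued fraction alphabet containing two adjacent digits. They leave open whether it can be removed.

### 1.3 New results

**Theorem A.** *Suppose that $J$ is nowhere dense.*

*(i) Suppose $\theta<h$. Take $b=d$ or, if (C) holds, any $b\in(0,d]$ with $N_\eta(P)=O(\eta^{-b})$ as $\eta\to0$. Then, as $\alpha\to0$,*
$$h-\dim_H\mathrm{Por}_\alpha\le C\sum_{\ell_e<C\alpha^{d/b}}\ell_e^h=O(\alpha^\gamma)\qquad\text{for every }\gamma<\frac db(h-\theta).$$

*(ii) For every $\varepsilon>0$ there is $\alpha>0$ such that $\dim_H\{x\in J:D_\alpha(x)\le p\}\le\theta+p(h-\theta)+\varepsilon$ for all $p\in[0,1]$. Consequently*
$$\dim_H\{x\in J:\operatorname{mp}(x)\le p\}\le\theta+p(h-\theta).$$
*In particular, $J$ is mean porous at every one of its points outside a set of dimension at most $\theta$.*

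*(iii) If $\nu$ is a shift‑invariant probability measure with $\int\log(1/\ell_{\omega_1})\,d\nu<\infty$, then $\operatorname{mp}(\pi\omega)=1$ for $\nu$‑almost every $\omega$.*

The infinite alphabets of [CU, Theorem 1.5] all have $\theta=1<h$. For them, the exceptional null set for mean porosity becomes a set of dimension at most $1$.

The next theorem shows that the exponent in (i) and the linear bound in (ii) are attained.

**Theorem B.** *Let $I\subset\mathbb N+i\mathbb Z$ be cofinite with $1\in I$, for example the full alphabet. Then for $J=J_I$:*

*(i) $h-\dim_H\mathrm{Por}_\alpha\asymp\alpha^{2h-2}$ as $\alpha\to0$;*

*(ii) $\dim_H\{x\in J:\operatorname{mp}(x)=p\}=1+p(h-1)$ for every $p\in[0,1]$.*

For uniform porosity, put $p_{\tau e}=\phi_\tau(p_e)\in J_{\tau e}$. For an infinite word $\omega$, collect the marks that branch off it:
$$Q_\omega=\{p_{(\omega|k)e}:k\ge0,\ e\ne\omega_{k+1}\}.$$
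Let $a^*$ be the Assouad dimension of the family $\{Q_\omega\}_\omega$. Since $Q_\omega$ contains all but at most one point of $P$, we have $a^*\ge\dim_AP$. Consider also the following condition on the marks:

- **(S)** There are $q\in\mathbb N$ and $c>0$ such that $|p_e-\pi\omega|\ge c\,\ell_{\omega|q}$ whenever $e\ne\omega_1$.

The separation hypothesis of [BF] implies (S) with $q=1$, because the image of a neighbourhood of $X$ under $\phi_{\omega_1}$ contains a ball $B(\pi\omega,c\ell_{\omega_1})$. Unlike that hypothesis, (S) allows the sets $X_e$ to touch.

**Theorem C.** *Assume (V).*

*(i) $\dim_AJ=\max\{h,a^*\}$. The set $J$ is porous if and only if it is nowhere dense and $a^*<d$.*

*(ii) If (S) holds, then $a^*=\dim_AP$. So (1.1) holds, and $J$ is porous if and only if $J$ is nowhere dense and $P$ is porous.*

*(iii) For every continued fraction alphabet $I$,*
$$\dim_AJ_I=\max\{\dim_HJ_I,\ \dim_AI\}.$$
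*The set $J_I$ is porous in $\mathbb C$ if and only if $\dim_AI<2$.*

The last theorem answers the question of Banaji and Fraser. It also shows that the constant $c$ in (S) cannot be replaced by any function of $\ell_{\omega_1}$ that tends to zero.

**Theorem D.** *Let $d\ge1$ and $\varepsilon>0$, and let $g$ be a positive function with $g(t)\to0$ as $t\to0$. There is a system of homotheties $\phi_j$, $j\in\mathbb N$, mapping a box $X\subset\mathbb R^d$ into its interior, such that*
$$\operatorname{dist}(X_i,X_j)\ge g(\ell_j)\,\ell_j\quad(i\ne j),\qquad h\le\varepsilon,\qquad\dim_AP=0,\qquad\dim_AJ=d.$$
*Here $P$ may be any set consisting of one point from each $X_j$. In particular, $P$ is porous and $J$ is not.*

The method of copying holes by the maps $\phi_\omega$ comes from [U, CU]. The truncation estimate in §3.1 is of the kind studied in [HU, DFSU]. The role of $\theta$ in Theorem A(ii) parallels Good's theorem [G] and [FJLR]. The covering scheme in §5.1 extends that of [BF].

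## 2. Preliminaries

Implied constants may depend on the system and on fixed exponents. We use the following standard facts; see [MU2, Chapter 4], [CTU] and [CU, §2].

There are $K\ge1$ and $\lambda\in(0,1)$ such that
$$K^{-1}\ell_\omega\ell_\tau\le\ell_{\omega\tau}\le\ell_\omega\ell_\tau,\qquad\ell_\omega\le\min\{1,K\lambda^{|\omega|}\},\qquad\operatorname{diam}X_\omega<K\ell_\omega,\tag{2.1}$$
$$K^{-1}\ell_\omega|x-y|\le|\phi_\omega x-\phi_\omega y|\le K\ell_\omega|x-y|\qquad(x,y\in\operatorname{dom}\omega),\tag{2.2}$$
$$\phi_\omega(B(x,r))\supset B(\phi_\omega x,K^{-1}\ell_\omega r)\qquad\text{if }B(x,r)\subset\operatorname{dom}\omega.\tag{2.3}$$

The pressure
$$\Pr(t)=\lim_n\frac1n\log\sum_{|\omega|=n}\ell_\omega^t=\inf_n\frac1n\log\sum_{|\omega|=n}\ell_\omega^t$$
is finite and continuous on $(\theta,\infty)$. Bowen's formula states that $h=\inf\{t\ge0:\Pr(t)\le0\}$. Moreover, $h$ is the supremum of the dimensions of the limit sets $J_F$ of finite subalphabets $F$. With (2.1), Bowen's formula gives
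$$Z(t):=\sum_{\text{finite words }\omega}\ell_\omega^t<\infty\qquad(t>h).\tag{2.4}$$
If $\theta<h$, then $\Pr(h)=0$, and there is a Gibbs probability measure $\mu$ on infinite words with
$$\mu[\omega]\asymp\ell_\omega^h.\tag{2.5}$$

Put $U_\omega=\phi_\omega(\operatorname{int}\operatorname{dom}\omega)$. By the open set condition, $U_\omega\cap X_\tau=\emptyset$ unless one of the two words is a prefix of the other. An *antichain* is a set of words none of which is a prefix of another. The following lemma is standard; compare [MU1, Lemma 2.7].

**Lemma 1.** *(a) For each $A\ge1$, the number of words with $r/2<\ell_\omega\le r$ and $X_\omega\cap B(x,Ar)\ne\emptyset$ is bounded independently of $x$ and $r$. In particular, only finitely many words have $\ell_\omega>r$.*

*(b) Under (V) there is $M$ such that every antichain of words with $\ell_\omega>r$ and $X_\omega\cap B(x,r)\ne\emptyset$ has at most $M$ elements.*

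*Proof.* (a) Each such $U_\omega$ has volume $\gtrsim r^d$ and lies in $B(x,(A+K)r)$. If two of them meet, the words are $\omega$ and $\omega\tau$ with $\frac12<K\lambda^{|\tau|}$. So these sets have bounded overlap, and we compare volumes.

(b) Choose $y\in\operatorname{dom}\omega$ with $\phi_\omega y\in B(x,r)$. The image of $B(y,r/\ell_\omega)\cap\operatorname{int}\operatorname{dom}\omega$ under $\phi_\omega$ has volume $\gtrsim r^d$ and lies in $U_\omega\cap B(x,(K+1)r)$. These images are disjoint. ∎

**Lemma 2.** *Let $J$ be nowhere dense. There is $c_0>0$ with the following properties.*

*(a) If $B\subset\operatorname{dom}\omega$ is a hole, then $\phi_\omega(B)\cap J=\emptyset$.*

*(b) Each $U_\omega$ contains a hole of radius $c_0\ell_\omega$.*

*(c) If $\omega$ is an infinite word and $K\ell_{\omega|n}\le r<K\ell_{\omega|n-1}$, then*
$$\operatorname{por}(\pi\omega,r)\ge c_0\ell_{\omega|n}/r\ge c_0K^{-2}\ell_{\omega_n}.$$

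*Proof.* If $\pi\tau\in\phi_\omega(B)\subset U_\omega$, then $\tau$ begins with $\omega$. Hence $\pi\sigma^{|\omega|}\tau\in B$, a contradiction. This proves (a). For (b), fix a hole in each $X_v$ and use (a) and (2.3). For (c), note that $U_{\omega|n}\subset B(\pi\omega,r)$, and use (b) and (2.1). ∎

## 3. Proof of Theorem A

### 3.1 Porous points

**Lemma 3.** *Let $J$ be nowhere dense, and suppose $N_\eta(P)\lesssim\eta^{-b}$ for $\eta\le1$, where $0<b<d$. Then every ball $B(z,\rho)$ with $\rho\le1$ contains a hole of radius $\gtrsim\rho^{d/(d-b)}$.*

*Proof.* Put $R=\rho/(4K)$ and $\eta=c_1\rho^{d/(d-b)}$, where $c_1\le1/(4K)$ will be chosen. Thus $\eta\le R$.

Call $\omega$ *big* if $\ell_\omega>R$ and $J_\omega$ meets $B(z,\rho)$. By Lemma 1(a), each dyadic range of $\ell_\omega$ contains boundedly many big words. Hence $\sum_{\omega\text{ big}}\ell_\omega^b\lesssim1$.

Let $Y=\{p_{\omega e}:\omega\text{ big}\}$. By (2.2),
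$$N_\eta(Y)\lesssim\sum_{\omega\text{ big}}(\ell_\omega/\eta)^b\lesssim\eta^{-b}.$$
So the $(K+1)\eta$‑neighbourhood of $Y$ has volume $\lesssim\eta^{d-b}=c_1^{d-b}\rho^d$. If $c_1$ is small enough, some $z'\in B(z,\rho/4)$ lies outside it.

If $B(z',\eta)$ is a hole, we are done. Otherwise it contains a point $\pi\omega$. Let $\tau$ be the shortest prefix of $\omega$ with $\ell_\tau\le R$. Deleting the last letter of $\tau$ gives a big word, so $p_\tau\in Y$. Therefore
$$(K+1)\eta\le|z'-p_\tau|<\eta+K\ell_\tau,$$
and $\ell_\tau>\eta$. Also $U_\tau\subset B(\pi\omega,\rho/4)\subset B(z,\rho)$. Lemma 2(b) now gives a hole of radius $c_0\eta$. ∎

**Lemma 4.** *Let $b$ be as in Theorem A(i). If every letter $e$ of an infinite word $\omega$ has $\ell_e\ge\delta$, then $\operatorname{por}(\pi\omega,r)\gtrsim\delta^{b/d}$ for all $r<1$.*

*Proof.* For $b=d$ this is Lemma 2(c). So let $b<d$ and assume (C). Choose $n$ as in Lemma 2(c), and put $\tau=\omega|n-1$ and $\rho=r/(K\ell_\tau)<1$. That lemma and (2.1) give
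$$\operatorname{por}(\pi\omega,r)\gtrsim\delta/\rho.$$

By (C) and Lemma 3, the set $B(\pi\sigma^{n-1}\omega,\rho)\cap\operatorname{dom}\tau$ contains a hole of radius $\gtrsim\rho^{d/(d-b)}$. Its image under $\phi_\tau$ lies in $B(\pi\omega,r)$. By Lemma 2(a) and (2.3),
$$\operatorname{por}(\pi\omega,r)\gtrsim\rho^{b/(d-b)}.$$
The geometric mean of these two bounds, with weights $b/d$ and $1-b/d$, is $\delta^{b/d}$. ∎

*Proof of Theorem A(i).* Let $F=\{e:\ell_e\ge\delta\}$ and $\Sigma(\delta)=\sum_{e\notin F}\ell_e^h$. The set $F$ is finite. For small $\delta$ it contains all letters of the words witnessing finite irreducibility, so it defines an irreducible subsystem. Let $h_F=\dim_HJ_F$, and let $\Pr_F$ be the pressure of this subsystem.

By (2.5), $\sum_{e\notin F}\mu[\omega e]\le C\Sigma(\delta)\mu[\omega]$ for every word $\omega$. By induction, the cylinders of the words of length $n$ over $F$ have total measure at least $(1-C\Sigma(\delta))^n$. Hence $\Pr_F(h)\ge-2C\Sigma(\delta)$ for small $\delta$. By (2.1),
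$$0=\Pr\nolimits_F(h_F)\ge\Pr\nolimits_F(h)+(h-h_F)\log(1/\lambda),$$
so $h-h_F\lesssim\Sigma(\delta)$.

By Lemma 4, $J_F\subset\mathrm{Por}_\alpha$ when $\delta=C'\alpha^{d/b}$ for a suitable constant $C'$. Finally, $\Sigma(\delta)\le\delta^{h-t}\sum_e\ell_e^t$ for every $t\in(\theta,h)$. ∎

### 3.2 Mean porosity

Fix $\delta>0$, call a letter $e$ *small* if $\ell_e<\delta$, and put $\alpha=c_0K^{-2}\delta$. For a word $\omega$ define
$$L_n=\log_2(1/\ell_{\omega|n}),\qquad M_n=\sum_{k\le n,\ \omega_k\text{ small}}(L_k-L_{k-1}).$$
By (2.1),
$$M_n\le\sum_{k\le n,\ \omega_k\text{ small}}\log_2(K/\ell_{\omega_k}).\tag{3.1}$$

For infinite $\omega$, let $W$ be the union of the intervals $(L_{k-1},L_k]$ with $\omega_k$ small. By Lemma 2(c), $\operatorname{por}(\pi\omega,2^{-u})\ge\alpha$ for $u>0$ unless $u+\log_2K\in W$. The function $T\mapsto\operatorname{Leb}(W\cap[0,T])/T$ is monotone on each interval $[L_{k-1},L_k]$. So its upper limit can be computed along $T=L_n$, and
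$$D_\alpha(\pi\omega)\ge1-\limsup_n M_n/L_n.\tag{3.2}$$

*Proof of Theorem A(ii).* Put $t=h+\varepsilon$ and $t'=\theta+\varepsilon$. Choose $\delta$ so small that
$$\beta:=Z(t)\,K^{t-t'}\sum_{e\text{ small}}\ell_e^{t'}<1.$$
This choice does not depend on $p$. The case $p=1$ is trivial, so let $p<p'<1$ and put
$$s=t-(1-p')(t-t')=\theta+p'(h-\theta)+\varepsilon.$$

Let $\mathcal G$ be the set of finite words $\omega$ with $M_{|\omega|}\ge(1-p')L_{|\omega|}$. Write $\omega\in\mathcal G$ as $\tau_0e_1\tau_1\cdots e_m\tau_m$, where the $e_i$ are its small letters. By (3.1) and (2.1),
$$\ell_\omega^s\le\ell_\omega^t\,2^{(t-t')M_{|\omega|}}\le\prod_{i=0}^m\ell_{\tau_i}^t\prod_{i=1}^mK^{t-t'}\ell_{e_i}^{t'}.$$
Therefore
$$\sum_{\omega\in\mathcal G}\ell_\omega^s\le Z(t)\sum_{m\ge0}\beta^m<\infty.$$

By (3.2), each $x\in J$ with $D_\alpha(x)\le p$ lies in $X_\omega$ for arbitrarily long words $\omega\in\mathcal G$. So these points form a set of zero $s$‑dimensional Hausdorff measure. Letting $p'\downarrow p$ proves the first assertion. The second follows because $D_\alpha\le\operatorname{mp}$. ∎

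*Proof of Theorem A(iii).* Let $f_\delta(\omega)=\mathbf 1_{\{\ell_{\omega_1}<\delta\}}\log_2(K/\ell_{\omega_1})$, and let $f_\delta^*$ be the almost everywhere limit of its Birkhoff averages. As $\delta=1/j\downarrow0$, the functions $f_\delta^*$ decrease and $\int f_\delta^*\,d\nu=\int f_\delta\,d\nu\to0$. Hence $f_\delta^*\to0$ almost everywhere.

We have $L_n\ge n\log_2(1/\lambda)-\log_2K$. So (3.1) and (3.2) give, almost everywhere,
$$\operatorname{mp}(\pi\omega)\ge1-\frac{f_\delta^*(\omega)}{\log_2(1/\lambda)}.$$
Let $\delta\to0$. ∎

## 4. Proof of Theorem B

Here $\theta=1$. Also $h>1$, because $\Pr(t)\ge\log\sum_e\ell_e^t-t\log K\to\infty$ as $t\downarrow1$.

Fix a digit $a$ with $a-1,a\in I$. The point $\zeta=1/a$ lies in the interior of $X$. The discs $X_a$ and $X_{a-1}$ touch at $\zeta$, and the limit set accumulates there from both sides. The next lemma makes this quantitative.

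**Lemma 5.** *For every finite word $\tau$, every $e\in I$, every $x\in J_{\tau ae}$ and every $\rho>0$,*
$$\operatorname{por}(x,\rho\ell_\tau)\le C_1\Big(\rho+\frac1{\rho|e|^2}\Big).$$

*Proof.* Let $\Phi(w)=1/(a+1/w)$. We have $0\in\overline J$, and each map of the system sends $\overline J$ into itself. Let $w$ be a Gaussian integer of large modulus.

- If $\operatorname{Re}w\ge1$, then $w\in I$ and $\Phi(w)=\phi_a\phi_w(0)\in\overline J$.
- If $\operatorname{Re}w\le-2$, then $-w-1\in I$ and $\phi_1\phi_{-w-1}(0)=1+1/w$. So $\Phi(w)=\phi_{a-1}\phi_1\phi_{-w-1}(0)\in\overline J$.

Every complex number of large modulus is within distance $2$ of one of these Gaussian integers. Near $\infty$ we have $|\Phi(w)-\zeta|\asymp|w|^{-1}$ and $|\Phi'(w)|\asymp|w|^{-2}$. Hence there is a disc $\Delta\subset X$ centred at $\zeta$ such that
$$\operatorname{dist}(y,J)\lesssim|y-\zeta|^2\qquad(y\in\Delta).\tag{4.1}$$

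Since $\operatorname{por}\le1$ and $\rho+1/(\rho|e|^2)\ge\max\{\rho,2/|e|\}$, we may assume that $\rho$ and $1/|e|$ are small. Write $x=\phi_\tau(y_0)$ with $y_0\in J_{ae}$. Then $|y_0-\zeta|\lesssim1/|e|$, so $B(y_0,K\rho)\subset\Delta$.

By (2.3), $B(x,\rho\ell_\tau)\subset\phi_\tau(B(y_0,K\rho))$. By (4.1), (2.2) and $\phi_\tau(J)\subset J$, every point of this set is within distance $\lesssim\ell_\tau(\rho^2+|e|^{-2})$ of $J$. This bounds the radius of any hole in $B(x,\rho\ell_\tau)$. ∎

*Proof of (i).* There are $O(1/\eta)$ digits with $|e|\le\eta^{-1/2}$. The marks of all other digits lie in a disc of radius $O(\eta^{1/2})$. So $N_\eta(P)\lesssim\eta^{-1}$, and Theorem A(i) with $d=2$ and $b=1$ gives
$$h-\dim_H\mathrm{Por}_\alpha\lesssim\sum_{|e|\gtrsim1/\alpha}|e|^{-2h}\asymp\alpha^{2h-2}.$$

For the converse, put $N=4C_1/\alpha$. Suppose that blocks $ae$ with $|e|>N$ occur infinitely often in $\omega$. Lemma 5 with $\rho=1/|e|$ then gives $\liminf_{r\to0}\operatorname{por}(\pi\omega,r)\le\alpha/2$. So $\mathrm{Por}_\alpha$ is covered by countably many Lipschitz images of $\pi(G^{\mathbb N})$, where
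$$G=I^2\setminus\{ae:|e|>N\}.$$

By (2.5) and (2.1), there is $\eta\asymp N^{2-2h}$ such that $\sum_{|e|>N}\mu[\tau ae]\ge\eta\,\mu[\tau]$ for every $\tau$. By induction and (2.5),
$$\sum_{\omega\in G^n}\ell_\omega^h\lesssim(1-\eta)^n.$$
Fix $t\in(1,h)$ and put $A=(\sum_e\ell_e^t)^2\in(1,\infty)$. Then $\sum_{\omega\in G^n}\ell_\omega^t\le A^n$. Put $\beta=\eta/(4\log A)$, which is at most $\frac12$ for small $\alpha$. Hölder's inequality gives
$$\sum_{\omega\in G^n}\ell_\omega^{(1-\beta)h+\beta t}\lesssim\big((1-\eta)^{1-\beta}A^\beta\big)^n\le\exp(-\eta n/4).$$
Hence $\dim_H\mathrm{Por}_\alpha\le h-\beta(h-t)$, and $\beta\asymp\alpha^{2h-2}$. ∎

*Proof of (ii).* The upper bound is Theorem A(ii). For $p=1$ the lower bound follows from (i), since $\operatorname{mp}=1$ on $\mathrm{Por}_\alpha$.

Let $p<1$ and $0<t<h$. Choose a finite $F\subset I$ with $\dim_HJ_F>t$. Constants may now depend on $F$ and $p$.

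*Construction.* Let $\mathcal A_k$ be the set of words $\tau$ over $F$ such that $\ell_\tau\le2^{-pk}$ and no proper prefix of $\tau$ has this property. For $p=0$ it consists of the empty word. It is an antichain, its members satisfy $\ell_\tau\asymp2^{-pk}$, and the sets $X_\tau$ cover $J_F$. Since lower box dimension is at least Hausdorff dimension, $\#\mathcal A_k\ge2^{tpk}$ for large $k$. Put
$$\mathcal G_k=\{\tau ae:\tau\in\mathcal A_k,\ e\in I,\ 2^{(1-p)k/2}\le|e|<2\cdot2^{(1-p)k/2}\}.$$
For $k\ge k_0$ this is an antichain of words with $\ell\asymp2^{-k}$, and $\#\mathcal G_k\gtrsim2^{sk}$, where $s=pt+1-p$.

Let $Y$ be the set of points $\pi(w_{k_0}w_{k_0+1}\cdots)$ with $w_k=\tau_kae_k\in\mathcal G_k$. Write $\Omega_k=w_{k_0}\cdots w_k$.

*Dimension of $Y$.* Choose the $w_k$ independently and uniformly, and let $\nu$ be the resulting measure on $Y$. For fixed $k$, the words $\Omega_k$ form an antichain. Each has $\ell_{\Omega_k}=2^{-k^2/2+O(k)}$ and probability at most $2^{-sk^2/2+O(k)}$.

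Let $2^{-(k+1)^2/2}<r\le2^{-k^2/2}$. Comparing volumes of the disjoint sets $U_{\Omega_k}$ shows that a ball of radius $r$ meets at most $2^{O(k)}$ of the sets $X_{\Omega_k}$. So its $\nu$‑measure is at most $r^{s-o(1)}$, uniformly in the centre. The mass distribution principle gives $\dim_HY\ge s$.

*Mean porosity on $Y$.* Let $x\in Y$, and put
$$T_k=\log_2(1/\ell_{\Omega_k}),\qquad T_k'=\log_2(1/\ell_{\Omega_{k-1}\tau_k}).$$
Then $T_k'-T_{k-1}=pk+O(1)$ and $T_k-T_k'=(1-p)k+O(1)$.

By Lemma 2(c), there is $\alpha_F>0$ such that $\operatorname{por}(x,2^{-u})\ge\alpha_F$ for all $u\in[T_{k-1},T_k']$ outside a set of length $O(1)$. For $u\in[T_k',T_k]$, Lemma 5 gives
$$\operatorname{por}(x,2^{-u})\lesssim2^{T_k'-u}+2^{u-T_k}.$$
This is less than any given $\alpha>0$ outside a set of length $O_\alpha(1)$.

Since $T_k\sim k^2/2$, it follows that $D_\alpha(x)=p$ for every $\alpha\le\alpha_F$. Thus $\operatorname{mp}=p$ on $Y$. Letting $t\uparrow h$ completes the proof. ∎

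## 5. Proof of Theorem C

### 5.1 Part (i)

Since $Q_\omega\subset J$, we have $\dim_AJ\ge\max\{h,a^*\}$. For the reverse inequality, fix $t>s>\max\{h,a^*\}$.

*Covering one cylinder.* Let $r<\ell_\tau$. Stop the code of a point of $J_\tau$ at its first prefix with $\ell\le r$. This shows that the point is within $Kr$ of a mark $p_{\tau\upsilon e}$ with $\ell_{\tau\upsilon}>r$. Since $\dim_AP<t$, (2.2) and (2.4) give
$$N_r(J_\tau)\lesssim\sum_{\upsilon:\ \ell_{\tau\upsilon}>r}(\ell_{\tau\upsilon}/r)^t\le Z(t)(\ell_\tau/r)^t.\tag{5.1}$$

*Covering a ball.* Since $J$ is bounded, it suffices to treat a ball $B=B(x,R)$ meeting $J$, with $r\le R<1$. The words $\tau$ with $\ell_\tau>R$ and $J_\tau\cap B\ne\emptyset$ form a finite tree $\mathcal T$. By Lemma 1(b), it has at most $M$ leaves. Extend the leaves to infinite words $\omega^1,\dots,\omega^m$, with $m\le M$.

Let $\mathcal W$ be the set of words $\tau$ such that $J_\tau\cap B\ne\emptyset$, $\ell_\tau\le R$, and deleting the last letter of $\tau$ gives a word of $\mathcal T$. The sets $J_\tau$, $\tau\in\mathcal W$, cover $J\cap B$.

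Each $\omega^i$ has at most one prefix in $\mathcal W$. Every other $\tau\in\mathcal W$ has its mark $p_\tau$ in some $Q_{\omega^i}$. All these marks lie in $B(x,(K+1)R)$. Consequently
$$N_\rho(\{p_\tau:\tau\in\mathcal W\})\lesssim(R/\rho)^s\qquad(0<\rho\le R).\tag{5.2}$$

By (5.2), the sets $J_\tau$ with $\tau\in\mathcal W$ and $\ell_\tau\le r$ are together covered by $O((R/r)^s)$ balls of radius $r$. By (5.2) and Lemma 1(a), there are $O(2^{ks})$ words $\tau\in\mathcal W$ with $2^{-k-1}R<\ell_\tau\le2^{-k}R$. Applying (5.1) to those with $\ell_\tau>r$ gives
$$N_r(J\cap B)\lesssim(R/r)^s+\sum_{k\ge0}2^{ks}(2^{-k}R/r)^t\lesssim(R/r)^t.$$
This proves the dimension formula.

*The porosity criterion.* If $J$ is porous, it is nowhere dense and $a^*\le\dim_AJ<d$. Conversely, suppose that $J$ is nowhere dense and $a^*<d$. It remains to show that $h<d$.

For $s>\dim_AP$, Lemma 1(a) shows that there are $O(2^{ks})$ letters with $2^{-k-1}<\ell_e\le2^{-k}$. So $\theta\le\dim_AP<d$.

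Let $H_\omega$ be the ball concentric with the hole of Lemma 2(b) and of half its radius. On $H_\omega$ we have $\operatorname{dist}(\cdot,J)\asymp\ell_\omega$. By Lemma 1(a), the balls $H_\omega\subset X$ therefore have bounded overlap. Hence $\sum_\omega\ell_\omega^d<\infty$.

It follows that $\sum_{|\omega|=n}\ell_\omega^d<1$ for some $n$, so $\Pr(d)<0$. Since $\Pr$ is continuous at $d>\theta$, we obtain $h<d$. ∎

### 5.2 Part (ii)

Fix $s>\dim_AP$ and an infinite word $\omega$. Put $x=\pi\omega$, $l_k=\ell_{\omega|k}$, and
$$Q^k=\{p_{(\omega|k)e}:e\ne\omega_{k+1}\},$$
so that $Q_\omega=\bigcup_kQ^k$. By (2.2), the layers $Q^k$ are $s$‑homogeneous with a constant independent of $k$ and $\omega$. Applying (S) to $\sigma^k\omega$, and then (2.1) and (2.2), gives
$$cK^{-1}l_{k+q}\le|z-x|<Kl_k\qquad(z\in Q^k).\tag{5.3}$$

To cover $Q_\omega\cap B(y,R)$ by $r$‑balls, split the layers into three groups.

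- The layers with $l_k\le r$ lie in $B(x,Kr)$. They need $O(1)$ balls.
- The layers with $r<l_k\le R$ need $\lesssim\sum(l_k/r)^s\lesssim(R/r)^s$ balls, because $l_{k+j}\le K\lambda^jl_k$.
- If $l_k>R$ and $Q^k$ meets $B(y,R)$, then (5.3) gives
$$cK^{-1}l_{k+q}\le|x-y|+R\le(K+2)l_k.$$
For two such indices $k<k'$ we get $l_{k+q}\lesssim l_{k'}$, so $k'-k$ is bounded. There are thus $O(1)$ such layers, and each needs $O((R/r)^s)$ balls.

All constants are independent of $\omega$, so $a^*\le s$. Hence $a^*=\dim_AP$, and the remaining assertions follow from (i). ∎

### 5.3 Part (iii)

Every point of $J_I$ is a nonzero point of $X$, so it has positive real part. It therefore has the form $1/(e+y)$ with $\operatorname{Re}(e+y)>1$, and so lies in $\operatorname{int}X$. Fix $\xi\in J_I$ and take $p_e=1/(e+\xi)$.

The discs $e+X$ have diameter $1$ and disjoint interiors. So for $e\ne e'$ and $y\in X$,
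$$|e+\xi-e'-y|\ge\max\{\operatorname{dist}(\xi,\partial X),\ |e-e'|-1\}\gtrsim|e-e'|.$$
Also $|e|\le|e'|+|e-e'|\le2|e'||e-e'|$. Therefore
$$|p_e-\phi_{e'}(y)|=\frac{|e+\xi-e'-y|}{|e+\xi|\,|e'+y|}\gtrsim\frac{|e-e'|}{|e||e'|}\ge\frac1{2|e'|^2}\asymp\ell_{e'}.$$
Thus (S) holds with $q=1$.

By (ii), it remains to show that $\dim_AP=\dim_AI$. The set $P$ is the image of $I+\xi$ under $\iota(z)=1/z$. This map is known to preserve Assouad dimension (see [L]), and we include the short argument.

Let $Y\subset\mathbb C\setminus\{0\}$ be $s$‑homogeneous, with $s>0$. On each dyadic annulus, $\iota$ is a dilation composed with a uniformly bi‑Lipschitz map. So the sets $\iota(Y)\cap\{2^k\le|z|<2^{k+1}\}$ are uniformly $s$‑homogeneous. A ball of radius $R$ meets boundedly many of these annuli with $2^k>R$. The annuli with $r<2^k\le R$ need $\lesssim\sum(2^k/r)^s\lesssim(R/r)^s$ balls of radius $r$. The remaining annuli lie in $B(0,2r)$. Hence $\iota(Y)$ is $s$‑homogeneous. Since $\iota$ is an involution, it preserves $\dim_A$. ∎

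## 6. Proof of Theorem D

We arrange that, after a change of scale, each map acts as a translation. Long compositions then trace out a prescribed path, even though the first‑level pieces are very sparse.

**The path.** We first construct points $y_j=(j,w_j)$, $j\ge0$, with $w_j\in[0,j]^{d-1}$ and the following property.

$(*)$ For every $n$, some cube can be divided into $n^d$ equal half‑open subcubes, each containing one of the points $y_j$.

For $d=1$, take $y_j=j$. In general, choose disjoint integer intervals $[j_n,j_n+n^d)$ with $j_n\ge n^d$. For given $n$, put $L=n^{d-1}$ and list $\{0,\dots,n-1\}^{d-1}$ as $v_0,\dots,v_{L-1}$. Set
$$w_j=Lv_l\qquad\text{for }j=j_n+mL+l,\quad0\le m<n,\quad0\le l<L.$$
Set $w_j=0$ for indices outside all these intervals. Then $(*)$ holds for the cube $[j_n,j_n+nL)\times[0,nL)^{d-1}$.

The increment $a_j=y_j-y_{j-1}$ has first coordinate $1$, and $\|a_j\|_\infty\le j$.

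**The maps.** Put $u_0=1$. Inductively, for $j\ge1$, choose $r_j>0$ so small that
$$r_j\le\frac{u_{j-1}}{4j},\qquad r_j^\varepsilon\le2^{-j},\qquad g(r_j)\le\frac{u_{j-1}}2,$$
and put $u_j=r_ju_{j-1}$. On $X=[0,1]\times[-1,1]^{d-1}$ define
$$\phi_j(x)=u_ja_j+r_jx.$$
Then $\ell_j=r_j$. Since $ju_j+r_j\le2jr_j\le u_{j-1}/2$,
$$X_j\subset\{z:z_1\ge u_j,\ \|z\|_\infty\le u_{j-1}/2\}\subset\operatorname{int}X.\tag{6.1}$$

**Separation.** Comparing first coordinates in (6.1) gives, for $i\ne j$,
$$\operatorname{dist}(X_i,X_j)\ge\tfrac12u_{\min\{i,j\}}\ge\tfrac12u_j\ge g(r_j)\,r_j.$$

**Hausdorff dimension.** Since $\sum_jr_j^\varepsilon\le1$, we have $h\le\varepsilon$.

**The marks.** For any points $p_j\in X_j$, (6.1) gives $\|p_{j+1}\|_\infty\le\frac12\|p_j\|_\infty$. Hence
$$N_r(P\cap B(x,R))\lesssim1+\log(R/r),$$
and $\dim_AP=0$.

**The limit set.** By (6.1), $0\in\overline J$. Each $\phi_j$ maps $\overline J$ into itself and satisfies
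$$\phi_j(u_{j-1}z)=u_j(z+a_j).$$
So for $0\le j<m$,
$$u_m(y_m-y_j)=\phi_m\circ\phi_{m-1}\circ\cdots\circ\phi_{j+1}(0)\in\overline J.$$
Thus $\overline J$ contains a similar copy of every finite subset of $\{y_j:j\ge0\}$.

By $(*)$, for every $n$ there is a cube all of whose $n^d$ equal subcubes meet $\overline J$. If its side is $R$, then covering the part of $\overline J$ inside it requires $\gtrsim n^d$ balls of radius $R/n$. Hence $\dim_AJ=\dim_A\overline J=d$, and $J$ is not porous. ∎
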